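\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\Bo}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{thmUP}{Theorem 1-UP}
\newtheorem*{thmNUP}{Theorem 1-NUP}

\begin{document}

\title{Fourier uniqueness and non-uniqueness pairs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kulikov, Nazarov and Sodin located the density threshold that separates discrete Fourier uniqueness pairs from non-uniqueness pairs. We give a short self-contained proof of both halves of their theorem, for all exponents, with the sharp constant, and in the same function spaces. Uniqueness is derived from one weighted Wirtinger inequality and Jensen's formula in a disk of radius one. Non-uniqueness is derived from Ingham's kernel and a Neumann series.
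\end{abstract}

\section{Introduction and main results}

\subsection{Uniqueness and non-uniqueness pairs}

Throughout, $\So$ is the Schwartz space on $\R$, and
\[
\widehat f(\xi)=\int_\R f(x)e^{-2\pi\ii\xi x}\dd x\,.
\]

\begin{definition}[{\sf uniqueness and non-uniqueness pairs}]
Two sets $\Lambda, M\subset\R$ form a uniqueness pair for a function space $\mathsf H$ if no non-zero $f\in\mathsf H$ satisfies both $f|_\Lambda=0$ and $\widehat f|_M=0$. If such an $f$ exists, they form a non-uniqueness pair.
\end{definition}

The sampling theorem supplies the uniqueness pair $\Lambda=\Z$, $M=\R\setminus(-\frac12,\frac12)$ for $\So$. That both sets may be discrete was discovered by Radchenko and Viazovska~\cite{RV}, who used modular forms to recover an even Schwartz function from its values and those of its Fourier transform at the points $\sqrt n$. Ramos and Sousa~\cite{RS} then treated considerably denser sets by analytic means, and Kulikov, Nazarov and Sodin~\cite{KNS} found the exact threshold.

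\subsection{Supercritical and subcritical pairs}

Let $1<p,q<\infty$, $\frac1p+\frac1q=1$. Let $\Lambda=(\la_j)_{j\in\Z}$ and $M=(\mu_j)_{j\in\Z}$ be strictly increasing real sequences, unbounded above and below.

\begin{definition}[{\sf supercritical and subcritical pairs}]
The pair $(\Lambda,M)$ is supercritical if both quantities
\[
|\la_j|^{p-1}(\la_{j+1}-\la_j),\qquad |\mu_j|^{q-1}(\mu_{j+1}-\mu_j)
\]
have upper limits less than $\frac12$ as $|j|\to\infty$. It is subcritical if both have lower limits greater than $\frac12$.
\end{definition}

\noindent{\bf Example.} For $p=q=2$, the sets $\Lambda=M=\{\pm\sqrt{tn}\colon n=0,1,2,\ldots\}$ form a supercritical pair when $0<t<1$, and a subcritical one when $t>1$.

\begin{theorem}[Kulikov--Nazarov--Sodin]\label{thm:main}
For all conjugate exponents $1<p,q<\infty$,

\smallskip\noindent{\rm (i)} supercritical pairs are uniqueness pairs for $\So$;

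\smallskip\noindent{\rm (ii)} subcritical pairs are non-uniqueness pairs for $\So$.
\end{theorem}

The purpose of this note is to prove Theorem~\ref{thm:main} in a few pages. As in~\cite{KNS}, each half is obtained in a stronger form. Let $H_1=\{f\in L^2\colon f'\in L^2\}$ be the Sobolev space; its elements are continuous and tend to zero at infinity. We prove (i) for the space
\[
\Ho=\{f\colon f,\widehat f\in H_1\}\supset\So\,.
\]
We prove (ii) for the Gelfand--Shilov space $\So(p,q)$ of continuous functions such that
\[
|f(x)|\le Ce^{-c|x|^p},\qquad |\widehat f(\xi)|\le Ce^{-c|\xi|^q}
\]
with some $C,c>0$ depending on $f$. Note that $\So(p,q)\subset\So$: all derivatives of such an $f$ are bounded, so they inherit rapid decay from $f$ by the Landau--Kolmogorov inequalities on half-lines.

\medskip\noindent{\bf Remark.} After a dilation, the two thresholds $\frac12$ may be replaced by any positive $\alpha$ (for $\Lambda$) and $\beta$ (for $M$) with $\alpha^{1/p}\beta^{1/q}=\frac12$. The other results of~\cite{KNS}, such as the frame bounds and the variant of (ii) under averaged density assumptions, are not discussed here.

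\section{The method and related work}

\subsection{Comparison with the original proof}

In~\cite[Section~5]{KNS}, uniqueness takes three steps. The first leads from $\Ho$ to $\So$, the second from $\So$ to $\So(p,q)$, and the third compares the Phragm\'en--Lindel\"of indicators of $f$ and $\widehat f$. From that work we keep the Wirtinger inequality with a convex weight, its averaging over translates of a cutoff, and the use of Jensen's formula to count zeroes. There are two new points.
\begin{itemize}
\item A weight of the form $(t^2/\Xi^2-1)_+$ ignores the central part of $f$ and grows slowly enough to be used in $\Ho$. With it, one inequality gives superexponential decay, and no truncation or estimate of high moments is needed.
\item Jensen's formula is applied only at a point where $\log|f|$ touches a straight line from below. There it gives a sharp estimate which involves only nearby zeroes. Adding this estimate to its counterpart for $\widehat f$ contradicts the convexity of $t^{p-1}$, $p\ge2$. Indicators and orders of growth do not appear.
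\end{itemize}

In~\cite[Section~7 and Appendix]{KNS}, non-uniqueness rests on Levin's construction of an entire function with a prescribed indicator that vanishes on an enlargement of $\Lambda$. We keep the final step of that proof, an iteration in a weighted $\ell^1$-norm. The new point is that the function attached to a node $\la$ has to vanish only at the finitely many other nodes of modulus at most slightly larger than $|\la|$. Such a function is found by inverting a diagonally dominant matrix, and a fixed cutoff takes care of the distant nodes.

\subsection{Related work}

Adve~\cite{Adve} constructed non-uniqueness pairs in all dimensions by iterating an approximate inverse built from bump functions. His argument exploits the fact that each iteration moves the error toward the origin, and it needs a sufficiently large constant in place of $\frac12$. Section~\ref{sec:NUP} uses the same mechanism, and the kernel of Ingham~\cite{Ingham36} is what lets it reach $\frac12$.

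Lysen~\cite{Lysen1} used Wirtinger inequalities with convex weights to prove uniqueness without complex analysis, for sets that are also dense enough near the origin. Under purely asymptotic hypotheses, that approach shows that the space of solutions is finite-dimensional. His discrete Hardy uncertainty principle~\cite{Lysen2} has asymptotic hypotheses, and its proof follows~\cite{KNS} through $\So(p,q)$ and indicators.

\section{Three classical lemmas}

Below, $C$ and $c$ denote positive constants that may change from line to line, and $t_+=\max(t,0)$. The first lemma is well known~\cite{Ingham34, GS}; a proof is included in the Appendix.

\begin{lemma}\label{lem:cutoff}
{\rm (i)} For every $\gamma\in(0,1)$, there is a $C^\infty$-function $\chi$ supported in $[-1,1]$ such that $\|\chi\|_{L^2}=1$ and $|\widehat\chi(\xi)|\le Ce^{-c|\xi|^\gamma}$.

\noindent{\rm (ii)} For all conjugate $p,q\in(1,\infty)$, there is $\varphi\in\So(p,q)$ with $\varphi(0)=1$.
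\end{lemma}

The second is the form of Wirtinger's inequality used in~\cite[Section~3]{KNS}.

\begin{lemma}\label{lem:wirt}
Let $W(\xi)\ge0$ be a convex non-decreasing function of $\xi^2$. If $g\in H_1$, $t>0$, and all components of the set $\{g\ne0\}$ have length at most $1/(2t)$, then
\[
W(t)\int_\R|g|^2\le\int_\R W|\widehat g|^2\,.
\]
\end{lemma}

\begin{proof}
We may assume that $\|g\|_{L^2}=1$. On each component $I$, Wirtinger's inequality gives $\int_I|g|^2\le(|I|/\pi)^2\int_I|g'|^2$. Summing and using Plancherel's theorem, we get $t^2\le\int\xi^2|\widehat g(\xi)|^2\dd\xi$. Now apply Jensen's inequality to the probability measure $|\widehat g(\xi)|^2\dd\xi$.
\end{proof}

The third goes back to Ingham~\cite{Ingham36}.

\begin{lemma}\label{lem:ingham}
Let $\rho>1$, $\Omega>0$, and let $\Gamma\subset\R$ be a finite set whose points are at least $\rho/(2\Omega)$ apart. For every $\la\in\Gamma$, there is a function
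\[
k(x)=\int_{-\Omega}^{\Omega}w(\eta)e^{2\pi\ii\eta x}\dd\eta\,,\qquad \|w\|_{L^1}\le(1-\rho^{-2})^{-1},
\]
that equals $1$ at $\la$ and vanishes on $\Gamma\setminus\{\la\}$.
\end{lemma}

\begin{proof}
By scaling, we may take $\Omega=\frac12$. Put
\[
K(x)=\int_{-1/2}^{1/2}\frac\pi2\cos(\pi\eta)\,e^{2\pi\ii\eta x}\dd\eta=\frac{\cos\pi x}{1-4x^2}\,.
\]
Here $\frac\pi2\cos\pi\eta$ is a probability density. For every $y\in\Gamma$,
\[
\sum_{x\in\Gamma\setminus\{y\}}|K(x-y)|\le\sum_{n\ge1}\frac2{4\rho^2n^2-1}\le\frac1{\rho^2}\sum_{n\ge1}\frac2{4n^2-1}=\frac1{\rho^2}\,.
\]
So the matrix $(K(x-y))_{x,y\in\Gamma}$ has an inverse of norm at most $(1-\rho^{-2})^{-1}$ on $\ell^1(\Gamma)$. We can therefore take $k=\sum_{y\in\Gamma}c_yK(\cdot-y)$ with $\sum|c_y|\le(1-\rho^{-2})^{-1}$.
\end{proof}

\section{Uniqueness pairs}\label{sec:UP}

\begin{thmUP}
Every supercritical pair is a uniqueness pair for $\Ho$.
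\end{thmUP}

Let $f\in\Ho$, $f|_\Lambda=0$, $\widehat f|_M=0$. The gaps of a supercritical pair tend to zero, so there are $\sigma>1$ and $X_0$ for which $f$ has the following property:
\begin{itemize}
\item[$(Z_p)$] an interval that is free of zeroes of the function and contains a point $x$ with $|x|\ge X_0$ has length at most $(2\sigma|x|^{p-1})^{-1}$.
\end{itemize}
We choose $\sigma$ and $X_0$ so that $\widehat f$ has $(Z_q)$ as well, and we fix $\kappa\in(1,\sigma)$. These two properties are all that we shall use. They are invariant under reflection, so, passing from $f$ to $\widehat f$ if necessary, we may assume that $p\ge2\ge q$. Lemmas~\ref{lem:tail} and~\ref{lem:contact} below hold for every exponent greater than $1$, and each will be applied to both $f$ and $\widehat f$.

\subsection{From the Sobolev space to entire functions}

\begin{lemma}\label{lem:tail}
Let $p>1$, $m\ge1$, $0<\gamma<1$, and let $f\in H_1$ have property $(Z_p)$. Put
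\[
W(t)=\Bigl(\,\Bigl|\frac t{X^{p-1}}\Bigr|^{2m}-1\Bigr)_+\,.
\]
Then, for all large $X$ and with $C,c$ independent of $X$,
\[
\int_\R W(|x|^{p-1})|f(x)|^2\dd x\le\frac1\kappa\int_\R W(\xi)|\widehat f(\xi)|^2\dd\xi+Ce^{-cX^{\gamma p}}.
\]
\end{lemma}

\begin{proof}
Fix $\eps\in(0,\frac12)$ with $\sigma(1-2\eps)^{p-1}\ge\kappa$. Take $\chi$ from Lemma~\ref{lem:cutoff}(i), and set
\[
\chi_X(x)=(\eps X)^{-1/2}\chi\bigl(x/(\eps X)\bigr),\qquad g_u(x)=f(x)\chi_X(x-u),\quad u\in\R\,.
\]
We claim that, for large $X$ and all $u$,
\begin{equation}\label{eq:local}
\int_\R W(|x|^{p-1})|g_u(x)|^2\dd x\le\int_\R W(v/\kappa)|\widehat{g_u}(v)|^2\dd v\,.
\end{equation}
On the support of $g_u$ we have $|x|\le Y:=|u|+\eps X$. If $Y\le X$, the left-hand side vanishes. Otherwise, on that support we also have $|x|\ge Y-2\eps X\ge(1-2\eps)Y\ge X_0$. By $(Z_p)$, the components of $\{g_u\ne0\}$ then have length at most $(2\kappa Y^{p-1})^{-1}$. By Lemma~\ref{lem:wirt}, the right-hand side of~\eqref{eq:local} is at least $W(Y^{p-1})\int|g_u|^2$, which proves the claim.

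Since $\widehat{g_u}(v)=\int\widehat f(v-\eta)\widehat{\chi_X}(\eta)e^{-2\pi\ii u\eta}\dd\eta$, integrating~\eqref{eq:local} over $u$ and using Plancherel's theorem in $u$ gives
\[
\int_\R W(|x|^{p-1})|f(x)|^2\dd x\le\iint_{\R^2}W\Bigl(\frac{\xi+\eta}\kappa\Bigr)|\widehat f(\xi)|^2|\widehat{\chi_X}(\eta)|^2\dd\xi\dd\eta\,.
\]
By convexity,
\[
W\Bigl(\frac{\xi+\eta}\kappa\Bigr)\le\frac1\kappa W(\xi)+\Bigl(1-\frac1\kappa\Bigr)W\Bigl(\frac\eta{\kappa-1}\Bigr).
\]
The first summand produces the main term. The second contributes at most
\[
\|f\|_{L^2}^2\int_\R\bigl(|t/L|^{2m}-1\bigr)_+|\widehat\chi(t)|^2\dd t\le Ce^{-cL^\gamma},
\]
where we substituted $t=\eps X\eta$ and put $L=(\kappa-1)\eps X^p$.
\end{proof}

We return to our function $f$, with $p\ge2$. Fix $\gamma\in(1/q,1)$, put $\Xi=X^{p-1}$, so that $\Xi^{q-1}=X$ and $\Xi^q=X^p$, and let
\[
I=\int_\R\bigl(|x/X|^{2(p-1)}-1\bigr)_+|f(x)|^2\dd x\,,\qquad
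J=\int_\R\bigl(|\xi/\Xi|^2-1\bigr)_+|\widehat f(\xi)|^2\dd\xi\,.
\]
Apply Lemma~\ref{lem:tail} to $f$ with $m=1$. Then apply it to $\widehat f$, with $q$ and $\Xi$ in place of $p$ and $X$, and with $m=p-1\ge1$. The results are
\[
I\le J/\kappa+Ce^{-cX^{\gamma p}},\qquad J\le I/\kappa+Ce^{-cX^{\gamma p}}.
\]
Now $J<\infty$ because $f\in H_1$, and so $I<\infty$ too. Hence $I+J\le Ce^{-cX^{\gamma p}}$, and in particular
\[
\int_{|x|\ge2X}|f|^2\le Ce^{-cX^{\gamma p}},\qquad\int_{|\xi|\ge2\Xi}|\widehat f|^2\le Ce^{-c\,\Xi^{\gamma q}}.
\]
Both $\gamma p$ and $\gamma q$ exceed $1$. Since $|g(x)|^2\le2\|g'\|_{L^2}\bigl(\int_{|t|\ge|x|}|g|^2\bigr)^{1/2}$ for $g\in H_1$, we conclude that
\begin{equation}\label{eq:decay}
\lim_{|x|\to\infty}e^{a|x|}\bigl(|f(x)|+|\widehat f(x)|\bigr)=0\qquad\text{for every }a>0\,.
\end{equation}
Thus $f$ and $\widehat f$ extend to entire functions.

\subsection{Jensen's formula at a point of contact}

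\begin{lemma}\label{lem:contact}
Let $p>1$, and let $f$ be an entire function with property $(Z_p)$. Suppose that $b\ge1$ and $|f|\le e^B$ in the strip $|{\rm Im}\,z|\le b$. Suppose also that a real affine function $\ell$ satisfies $\log|f|\le\ell$ on $\R$, with equality at $x_0$. If $|x_0|\ge X_1$, where $X_1$ depends only on $p,\sigma,\kappa,X_0$, then
\[
\log|f(x_0)|\le B-2\pi\kappa b\,|x_0|^{p-1}.
\]
\end{lemma}

\begin{proof}
The function
\[
U(x+\ii y)=\Bigl(1-\frac{|y|}b\Bigr)\ell(x)+\frac{|y|}b\,B
\]
is harmonic in each of the strips $0<y<b$ and $-b<y<0$. In each of them, the subharmonic function $\log|f|-U$ is non-positive on the boundary and at most $C(1+|x|)$ inside. By the Phragm\'en--Lindel\"of principle for a strip, $\log|f|\le U$ for $|y|\le b$.

The mean of $U$ over the circle $|z-x_0|=1$ equals $\ell(x_0)+\frac2{\pi b}(B-\ell(x_0))$. Since $\ell(x_0)=\log|f(x_0)|$, Jensen's formula yields
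\[
\sum_{|z-x_0|<1,\ f(z)=0}\log\frac1{|z-x_0|}\le\frac2{\pi b}\bigl(B-\log|f(x_0)|\bigr).
\]
Put $h=(2\sigma(|x_0|-1)^{p-1})^{-1}$. By $(Z_p)$, for $1\le k\le1/h$, the $k$-th real zero of $f$ on either side of $x_0$ is within distance $kh$ of $x_0$. As $\int_0^1\log\frac1t\dd t=1$, the sum above is at least
\[
2\sum_{1\le k\le1/h}\log\frac1{kh}=\frac{2+o(1)}h=(4\sigma+o(1))|x_0|^{p-1},\qquad|x_0|\to\infty\,.
\]
For large $|x_0|$ this exceeds $4\kappa|x_0|^{p-1}$, and the lemma follows.
\end{proof}

\subsection{Completing the proof of Theorem 1-UP}

Suppose that $f\ne0$. By~\eqref{eq:decay}, for $a,b\ge1$ the functions
\[
|f(x)|e^{2\pi(a+1)|x|}\qquad\text{and}\qquad|\widehat f(\xi)|e^{2\pi(b+1)|\xi|}
\]
attain their maxima on $\R$, say at $x_a$ and $\xi_b$. Being entire, neither $f$ nor $\widehat f$ has compact support on $\R$. Therefore $|x_a|\to\infty$ as $a\to\infty$, and $|\xi_b|\to\infty$ as $b\to\infty$.

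By the choice of $x_a$, the affine function
\[
\ell(x)=\log|f(x_a)|-2\pi(a+1)\sign(x_a)(x-x_a)
\]
majorizes $\log|f|$ on $\R$, with equality at $x_a$. By the choice of $\xi_b$, for $|{\rm Im}\,z|\le b$,
\[
|f(z)|\le\int_\R|\widehat f(\xi)|e^{2\pi b|\xi|}\dd\xi\le|\widehat f(\xi_b)|e^{2\pi(b+1)|\xi_b|},
\]
since $\int e^{-2\pi|\xi|}\dd\xi<1$. The same holds with the roles of $f$ and $\widehat f$ exchanged. So there is $b_0$ such that, for all $a,b\ge b_0$, Lemma~\ref{lem:contact} gives
\begin{align*}
\log|f(x_a)|&\le\log|\widehat f(\xi_b)|+2\pi(b+1)|\xi_b|-2\pi\kappa b\,|x_a|^{p-1},\\
\log|\widehat f(\xi_b)|&\le\log|f(x_a)|+2\pi(a+1)|x_a|-2\pi\kappa a\,|\xi_b|^{q-1}.
\end{align*}
Increasing $b_0$, we may assume that $b_0+1<\kappa b_0$ and that $|\xi_b|\ge1$ for $b\ge b_0$.

Write $X=|x_a|$ and $Y=|\xi_b|^{q-1}$, so that $|\xi_b|=Y^{p-1}$. When the two inequalities are added, the logarithms cancel, leaving
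\[
\kappa(bX^{p-1}+aY)\le(b+1)Y^{p-1}+(a+1)X<\kappa(bY^{p-1}+aX)\,.
\]
That is,
\[
X^{p-1}<Y^{p-1}+\frac ab\,(X-Y)\,.
\]
Now fix $b\ge b_0$, which fixes $Y\ge1$, and choose $a=b(p-1)Y^{p-2}\ge b$. The last inequality then says that the convex function $t^{p-1}$ lies strictly below its tangent at $Y$ when $t=X$. This is impossible, so $f=0$. \qed

\section{Non-uniqueness pairs}\label{sec:NUP}

\begin{thmNUP}
For every subcritical pair $(\Lambda,M)$, the functions $f\in\So(p,q)$ with $f|_\Lambda=0$ and $\widehat f|_M=0$ form an infinite-dimensional space.
\end{thmNUP}

\subsection{Preliminaries}

By subcriticality, there is $\sigma>1$ such that, for all large $X$, the points of $\Lambda\cap[-X,X]$ are at least $\sigma/(2X^{p-1})$ apart, and those of $M\cap[-X,X]$ are at least $\sigma/(2X^{q-1})$ apart. Fix $\eps>0$ so small that
\[
\rho:=\sigma\,\frac{1-3\eps}{1+\eps}>1\,.
\]

We call the elements $n$ of the disjoint union of $\Lambda$ and $M$ \emph{nodes}. For $\la\in\Lambda$ and $\mu\in M$, put
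\[
H_\la=|\la|^p,\quad H_\mu=|\mu|^q,\qquad Tf(\la)=f(\la),\quad Tf(\mu)=\widehat f(\mu)\,.
\]
The separation shows that at most $C(1+H)$ nodes satisfy $H_n\le H$. Let $\delta_n$ be the sequence equal to $1$ at the node $n$ and to $0$ at all other nodes.

Given $a>0$, set $a'=a/(1+\eps)$. For sequences $\alpha$ indexed by nodes and for functions $f$, define
\[
\|\alpha\|=\sum_n|\alpha(n)|e^{aH_n},\qquad
\|f\|_\Bo=\sup_{x\in\R}|f(x)|e^{a'|x|^p}+\sup_{\xi\in\R}|\widehat f(\xi)|e^{a'|\xi|^q}.
\]
The continuous functions with $\|f\|_\Bo<\infty$ form a Banach space $\Bo\subset\So(p,q)$, on which each functional $f\mapsto Tf(n)$ is continuous.

\subsection{The main lemma}

\begin{lemma}\label{lem:main}
There are $a>0$ and $C$ with the following properties.

\smallskip\noindent{\rm (i)} For each node $n$ with $H=H_n$ large, there is $\Phi_n\in\Bo$ such that
\[
\|\Phi_n\|_\Bo\le Ce^{aH},\qquad\|T\Phi_n-\delta_n\|\le Ce^{(1-\eps)aH}.
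\]
{\rm (ii)} For each $\la\in\Lambda$ with $H=H_\la$ large, there is $G_\la\in\Bo$ such that
\[
\sup_\R|G_\la|\le C,\qquad\|TG_\la\|\le Ce^{(1-\eps)aH},\qquad\|G_\la\|_\Bo\ge\frac{e^{a'H}}{2H}\,.
\]
\end{lemma}

\begin{proof}
We treat a node $\la\in\Lambda$. For a node $\mu\in M$, the same construction with $(M,q)$ in place of $(\Lambda,p)$ produces $\widehat\Phi_\mu$. Any sufficiently small $a$ will work in both cases.

Define $X,\Omega>0$ by
\[
X^p=(1+\eps)H,\qquad\Omega^q=(1-3\eps)H\,.
\]
Then $\Omega/X^{p-1}=(\rho/\sigma)^{1/q}\ge\rho/\sigma$, so the points of $\Gamma=\Lambda\cap[-X,X]$ are at least $\rho/(2\Omega)$ apart. With $k$ from Lemma~\ref{lem:ingham} and $\varphi$ from Lemma~\ref{lem:cutoff}(ii), let
\[
\Phi_\la(x)=k(x)\varphi(x-\la),\qquad G_\la(x)=k(x)\varphi(x-\la)\sin(x-\la)\,.
\]

Each of these has the form $F(x)=k(x)\psi(x-\la)$, where $\psi$ is one of two fixed elements of $\So(p,q)$. Since $|k|\le\|w\|_{L^1}\le C$ and $|\widehat F|\le|w|*|\widehat\psi|$, we have
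\[
|F(x)|\le Ce^{-c|x-\la|^p},\qquad|\widehat F(\xi)|\le Ce^{-c(|\xi|-\Omega)_+^q}
\]
with constants independent of $\la$. In particular, $|F|,|\widehat F|\le C$ on $\R$. If $|x|^p\ge(1+\eps)H$, then $|x-\la|$ is at least a fixed fraction of $|x|$. If $|\xi|^q\ge(1-2\eps)H$, then $|\xi|-\Omega$ is at least a fixed fraction of $|\xi|$. Hence, for a small $a>0$ independent of $\la$,
\begin{equation}\label{eq:tails}
\begin{aligned}
|F(x)|&\le Ce^{-2a|x|^p}&&\text{for }|x|^p\ge(1+\eps)H,\\
|\widehat F(\xi)|&\le Ce^{-2a|\xi|^q}&&\text{for }|\xi|^q\ge(1-2\eps)H.
\end{aligned}
\end{equation}
It follows that $\|F\|_\Bo\le Ce^{a'(1+\eps)H}=Ce^{aH}$.

We turn to $\|T\Phi_\la-\delta_\la\|$ and $\|TG_\la\|$. The nodes covered by~\eqref{eq:tails} contribute at most $C\sum_ne^{-aH_n}\le C$ to either norm. The other nodes of $\Lambda$ lie in $\Gamma$ and contribute nothing, by the choice of $k$. The other nodes of $M$ number at most $CH$, and each contributes at most $Ce^{(1-2\eps)aH}$. The total is at most $Ce^{(1-\eps)aH}$.

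Finally, take $x=\la+\sign(\la)/H$. Since $k(\la)=\varphi(0)=1$ and $|k'|\le C\Omega=o(H)$, we have $|G_\la(x)|=(1+o(1))/H$. As $|x|^p\ge H$, this gives the lower bound for $\|G_\la\|_\Bo$.
\end{proof}

\subsection{Free interpolation at distant nodes}

Choose $L$ so large that Lemma~\ref{lem:main} applies whenever $H_n>L$, and that its constant satisfies $Ce^{-\eps aL}\le\frac12$. Let $\ell_L$ be the Banach space of sequences $\alpha$ with $\|\alpha\|<\infty$, indexed by the nodes with $H_n>L$. Let $T_Lf$ be the restriction of $Tf$ to these nodes.

By Lemma~\ref{lem:main}(i), the formula $S\alpha=\sum_n\alpha(n)\Phi_n$ defines a bounded operator from $\ell_L$ to $\Bo$. Evaluating the series at the nodes term by term, we get
\[
\|T_LS\alpha-\alpha\|\le\sum_n|\alpha(n)|\,\|T\Phi_n-\delta_n\|\le\tfrac12\|\alpha\|\,.
\]
So $T_LS$ is invertible on $\ell_L$, and $E=S(T_LS)^{-1}$ is a bounded operator from $\ell_L$ to $\Bo$ with $T_LE\alpha=\alpha$.

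\subsection{Completing the proof of Theorem 1-NUP}

The space $V=\{f\in\Bo\colon T_Lf=0\}$ contains the functions
\[
f_\la=G_\la-ET_LG_\la\,.
\]
By Lemma~\ref{lem:main}(ii) and the boundedness of $E$, with $H=H_\la$,
\[
\sup_\R|f_\la|\le Ce^{(1-\eps)aH},\qquad\|f_\la\|_\Bo\ge\frac{e^{a'H}}{2H}-Ce^{(1-\eps)aH}.
\]
Since $a'=a/(1+\eps)>(1-\eps)a$, letting $\la\to\infty$ shows that the uniform norm and the norm of $\Bo$ are not equivalent on $V$. Hence $\dim V=\infty$. The nodes with $H_n\le L$ impose only finitely many further linear conditions $Tf(n)=0$, and these leave an infinite-dimensional subspace of $V$. \qed

\medskip
Since $\So(p,q)\subset\So\subset\Ho$, Theorem~\ref{thm:main} follows from Theorems 1-UP and 1-NUP.

\section*{Appendix: Proof of Lemma~\ref{lem:cutoff}}

For $0<r<2$, the product
\[
P_r(z)=\prod_{n\ge1}\frac{\sin(n^{-1/r}z)}{n^{-1/r}z}
\]
defines an entire function with $P_r(0)=1$. For $z=x+\ii y$, both $|\sin z|$ and $|z^{-1}\sin z|=|\int_0^1\cos(tz)\dd t|$ are at most $\cosh y$. Using the first bound in the factors with $n\le(|x|/e)^r$ and the second in all the others, we obtain
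\[
\log|P_r(x+\ii y)|\le1-(|x|/e)^r+\sum_{n\ge1}\log\cosh(n^{-1/r}y)\,.
\]

\noindent(i) For $r=\gamma<1$, the last sum is at most $C|y|$. By the Paley--Wiener theorem, $P_\gamma$ is the Fourier transform of a non-zero smooth function with compact support. Dilating and normalizing that function gives $\chi$.

\smallskip\noindent(ii) For $p=2$, take $\varphi(x)=e^{-\pi x^2}$. For $r=p\in(1,2)$, the sum is at most
\[
\int_0^\infty\log\cosh(t^{-1/p}y)\dd t=A|y|^p,\qquad A<\infty\,.
\]
Moving the line of integration to ${\rm Im}\,z=-y\sign\xi$, we get $|\widehat{P_p}(\xi)|\le Ce^{Ay^p-2\pi y|\xi|}$ for every $y\ge0$. The choice $y=\delta|\xi|^{q-1}$ with a small $\delta>0$ shows that $\varphi=P_p$ belongs to $\So(p,q)$. For $p>2$, the function $\widehat{P_q}$ is a non-zero element of $\So(p,q)$, and we take for $\varphi$ a suitable multiple of one of its translates. \qed

\end{document}
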